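# Rational singularities of linear sections of 1-generic determinantal rings, and F-rationality

Claude

*Autonomous unpublished manuscript*

## 1. Results

Let $K$ be an algebraically closed field of any characteristic. Let $V$ be a finite-dimensional vector space and $S=\operatorname{Sym}V$. An $m\times n$ matrix $M$ of linear forms is a linear map $\mu:Y\otimes W\to V$, where $\dim Y=m$ and $\dim W=n$. It is **$s$-generic** if $\ker\mu$ contains no nonzero tensor of rank at most $s$.

Fix $2\le t\le m\le n$ and an **arbitrary** subspace $L\subseteq V$. Put
$$k=t-1,\qquad s=m-k,\qquad c=\dim L,\qquad R=S/(I_t(M)+LS).$$
Maximal minors correspond to $s=1$.

A normal Cohen–Macaulay variety $X$ is *pseudo-rational* if local sections of $\omega_X$ are regular along every prime divisor over $X$ [LT]. In characteristic zero, this is equivalent to having rational singularities.

### Previous results

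- Eisenbud [E, Theorem 2.1] proved that $R$ is a Cohen–Macaulay domain if $M$ is $s$-generic and $c\le t-2$.
- Chau and Kummini [CK] proved that $R$ has a rational resolution if $M$ is 1-generic, $t=m$ and $c=0$. This partly answers a normality conjecture of Eisenbud [E, p. 553]. As noted in [BM], the square case goes back to Kempf [K].
- Bath and Mustață [BM] proved that a complex determinantal hypersurface has rational singularities exactly when its incidence variety has the expected dimension and rational singularities.
- In characteristic $p$, maximal minors of Hankel matrices define F-rational rings if $p\ge m$ [CMSV]. Singh and Zade [SZ] removed the restriction on $p$ for square Hankel matrices.

### New results

We show that the conclusion of [CK] survives after killing arbitrary linear forms. We determine how many may be killed to within a factor of two.

**Theorem A.** *Let $M$ be $s$-generic.*

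1. *If $c=0$, then $\operatorname{Spec}R$ has a rational resolution.*
2. *If $c\le t-3$, then $R$ is a normal Cohen–Macaulay domain.*
3. *If $4cn\le t(t-1)$, or more generally if $c^k\binom{n+k-1}{k}<k^k$, then $R$ is pseudo-rational.*
4. *If $M$ is $(s+1)$-generic and $c\le t-2$, then $R$ is pseudo-rational.*

*The bounds in (2) and (4) cannot be raised. If $t=m$, $c\le m-3$ and $2cn\ge t(t-1)$, there are a 1-generic $M$ and an $L$ for which $R$ is normal but not pseudo-rational.*

For example, the determinant of a complex 1-generic $m\times m$ matrix has rational singularities modulo any $\lfloor (m-1)/4\rfloor$ linear forms.

The theorem of [CK] is the case $t=m$ of (1). Part (2) is the general form of Eisenbud's conjecture as I recall it. I have not checked his wording, and no proof below depends on it.

Call $M$ a **multiplication matrix** if $Y,W,V$ are subspaces of a commutative $K$-domain and $\mu$ is multiplication. Such matrices are 1-generic. They include all Hankel and catalecticant matrices, and the multiplication tables of two linear series on any variety.

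**Theorem B.** *Let $\operatorname{char}K=p>0$ and let $M$ be 1-generic. Then $S/I_m(M)$ is F-rational in each of the following cases:*

* *(a) $n-m\ge(p-2)\lfloor (m-1)/2\rfloor$, which always holds if $p=2$;*
* *(b) $M$ is a multiplication matrix, with $p$ arbitrary.*

**Corollary C.** *For every smooth projective curve $C$ of genus $g$ in positive characteristic and every $0\le d<g$, the variety $W_d\subset\operatorname{Pic}^dC$ of effective line bundles is F-rational.*

I do not determine the exact threshold in A(3), nor whether Theorem B holds for every 1-generic matrix when $p$ is odd.

## 2. The incidence variety

In §§2–3, $M$ is $s$-generic. We use Kempf's incidence construction.

Let $G$ be the Grassmannian of $s$-dimensional subspaces of $Y$, with tautological bundle $\mathcal U$. It has dimension $sk$. Genericity gives an exact sequence of vector bundles
$$0\to\mathcal U\otimes W\to V\otimes\mathcal O_G\to E\to0. \tag{2.1}$$
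Put
$$r=\operatorname{rk}E=\dim V-sn,\qquad \mathbf E=\operatorname{Spec}_G\operatorname{Sym}E,\qquad N=\dim\mathbf E=sk+r.$$
Each $\ell\in V$ is both a function on $\mathbf E$ and a section of $E$. Let $\mathfrak a_\ell\subseteq\mathcal O_G$ be the ideal of the zero scheme of this section.

Let $Z\subseteq\mathbf E$ be the subscheme cut out by $L$, and let $\varphi:L\otimes\mathcal O_G\to E$ be the natural map. There is a projective surjection $\pi:Z\to X=\operatorname{Spec}R$.

**Lemma 1.** *Put $\delta=1$ if $M$ is $(s+1)$-generic, and $\delta=\binom{n+k-1}{k}$ otherwise. Let $0\ne\ell\in V$ vanish at $U\in G$. Then $U$ lies on a subvariety $P\cong\mathbb P^k$ of $G$ such that $\mathfrak a_\ell\mathcal O_{P,U}$ is primary to the maximal ideal and has Hilbert–Samuel multiplicity at most $\delta$. In particular, $\mathfrak a_\ell$ has height at least $k$.*

*Proof.* Write $\ell=\mu(\tau)$ with $0\neq\tau\in U\otimes W$. Choose a hyperplane $U_1\subset U$ with $\tau\notin U_1\otimes W$. Let $P\subseteq G$ consist of the subspaces containing $U_1$. It is the space of lines in $Y/U_1$. Consider
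$$\bar\mu:(Y/U_1)\otimes W\to\bar V=V/\mu(U_1\otimes W).$$
A tensor of rank $\rho>0$ in $\ker\bar\mu$ lifts to a nonzero tensor of rank at most $\rho+s-1$ in $\ker\mu$. So $\bar\mu$ is 1-generic, and it is 2-generic if $M$ is $(s+1)$-generic. The image of $\ell$ in $\bar V$ is $\bar\ell=\bar\mu(y\otimes w)$, where $y$ spans $U/U_1$ and $w\ne0$.

The map $\bar\mu$ defines a morphism $P\times\mathbb P(W)\to\mathbb P(\bar V)$ between spaces of lines. It is finite, because $\mathcal O(1)$ pulls back to an ample bundle. Projecting from a suitable linear space disjoint from the image gives a quotient $V'$ of $\bar V$ of dimension $n+k$ and a finite morphism
$$\psi:P\times\mathbb P(W)\to\mathbb P(V').$$
Thus $E'=\operatorname{coker}(\mathcal O_P(-1)\otimes W\to V'\otimes\mathcal O_P)$ is a quotient bundle of $E|_P$ of rank $k$.

The zeros of $\ell$ as a section of $E'$ form the projection to $P$ of the finite set $\psi^{-1}\psi([y],[w])$. Its zero scheme therefore has length $c_k(E')=\binom{n+k-1}{k}$. Hence $\mathfrak a_\ell\mathcal O_{P,U}$ contains a parameter ideal of at most that colength, which bounds its multiplicity.

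Finally, suppose $\bar\mu$ is 2-generic. A nonzero tangent vector at $U$ to the scheme defined by $\mathfrak a_\ell\mathcal O_P$ would give
$$\bar\ell=\bar\mu\big((y+\epsilon y')\otimes(w+\epsilon w')\big),\qquad \epsilon^2=0,\quad y'\notin Ky.$$
Then $y'\otimes w+y\otimes w'$ would be a nonzero tensor of rank at most 2 in $\ker\bar\mu$. So $\mathfrak a_\ell\mathcal O_{P,U}$ is the maximal ideal. ∎

**Lemma 2.** *If $c\le k-1$, then $Z$ is an integral local complete intersection of dimension $N-c$. It is normal if, in addition, $c\le k-2$ or $M$ is $(s+1)$-generic.*

*Proof.* Let $G_j$ be the locus where $\varphi$ has a $j$-dimensional kernel. By Lemma 1, the pairs $(U,\ell)\in G\times(L\smallsetminus0)$ with $\ell(U)=0$ form a set of dimension at most $sk-k+c$. Hence
$$\dim G_j+j\le sk-k+c\qquad(j\ge1).$$
In particular, the open set $G_0$ is nonempty. Over it, $Z$ is a vector bundle of total dimension $N-c$.

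The fibres of $Z$ over $G_j$ have dimension $r-c+j$. So the part of $Z$ over $G\smallsetminus G_0$ has dimension at most $N-k<N-c$. Every component of $Z$ has dimension at least $N-c$. Therefore $Z$ is an irreducible, generically smooth local complete intersection, and hence is integral. Its singular locus has codimension at least $k-c$, so it is normal if $c\le k-2$.

Now suppose $M$ is $(s+1)$-generic. Every singular point of $Z$ is a critical point on $\mathbf E$ of some nonzero $\ell\in L$. Write $\ell=\sum a_ix_i$ in a local basis $x_i$ of $E$. Its critical points are given by
$$a_1=\dots=a_r=0,\qquad \sum x_i\,da_i=0.$$
By Lemma 1, the first equations define a set of codimension at least $k$ in $G$. At each point of that set, the $da_i$ span a space of dimension at least $k$. So the critical locus has dimension at most $N-2k$.

Letting $\ell$ vary in $\mathbb P(L)$ gives $\dim\operatorname{Sing}Z\le N-2k+c-1\le\dim Z-3$. Thus $Z$ is normal. ∎

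**Lemma 3.** *If $c\le k-1$, then $X$ is integral and Cohen–Macaulay, $\pi$ is birational, and*
$$\mathbf R\pi_*\mathcal O_Z=\mathcal O_X,\qquad \mathbf R\pi_*\omega_Z=\omega_X.$$

*Proof.* Let $\Delta$ be the variety of $m\times n$ matrices $(\xi_{ij})$ of rank at most $k$. Let $q:\widetilde\Delta\to\Delta$ be its incidence resolution over $G$. In every characteristic, $\Delta$ is Cohen–Macaulay of dimension $mn-s(n-k)$, and $\mathbf Rq_*\mathcal O_{\widetilde\Delta}=\mathcal O_\Delta$ [BV; W, §§6.1–6.2].

Put $H=\operatorname{Spec}S/LS$. The same $mn$ functions $\xi_{ij}-M_{ij}$ cut out $X$ in $\Delta\times H$ and $Z$ in $\widetilde\Delta\times H$. By Lemma 2,
$$\dim X\le\dim Z=\dim(\Delta\times H)-mn.$$
So both subschemes have codimension $mn$, and the Koszul complexes on these functions resolve $\mathcal O_X$ and $\mathcal O_Z$. Thus $X$ is Cohen–Macaulay, and the projection formula gives $\mathbf R\pi_*\mathcal O_Z=\mathcal O_X$.

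It follows that $X$ is integral. The map $\pi$ is proper and generically finite with $\pi_*\mathcal O_Z=\mathcal O_X$, so it is birational. Grothendieck duality gives the last equality. ∎

**Proof of Theorem A(1) and (2).** If $c=0$, then $Z=\mathbf E$ is smooth, and Lemma 3 says that $\pi$ is a rational resolution. If $c\le t-3=k-2$, then $Z$ is normal, and so is $R=H^0(Z,\mathcal O_Z)$. ∎

## 3. Rational singularities of the sections

For a prime divisor $D$ over a smooth variety $T$, let $A_T(D)$ be its log discrepancy. This is one plus the order along $D$ of a local generator of $\omega_T$.

Assume $1\le c\le k-1$. Let $\mathfrak b\neq0$ be the ideal of $c\times c$ minors of $\varphi$.

We use Smith normal form along a divisor, an idea used along arcs by Docampo, Zhu, and Bath–Mustață (see [BM]). Given $D$ over $G$, choose a birational morphism $G'\to G$ with $G'$ smooth and affine, on which $D$ is the divisor of a function $\varpi$. Shrinking $G'$ around the generic point of $D$, we obtain bases $\ell'_i$ of $L\otimes\mathcal O_{G'}$ and $x'_i$ of $E_{G'}$ with
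$$\varphi(\ell'_i)=\varpi^{e_i}x'_i,\qquad 0\le e_1\le\dots\le e_c=:e,\qquad b:=\sum e_i=\operatorname{ord}_D\mathfrak b. \tag{3.1}$$

**Proposition 4.** *Suppose $Z$ is normal. Then $R$ is pseudo-rational if and only if $\operatorname{ord}_D\mathfrak b<A_G(D)$ for every prime divisor $D$ over $G$.*

*Proof.* By Lemma 3, $R$ is normal and Cohen–Macaulay, and $\omega_R=H^0(Z,\omega_Z)$. By adjunction, $\omega_Z$ is the pullback of $\omega_G\otimes\det E=\mathcal O_G(n-m)$, so it is globally generated. Thus $R$ is pseudo-rational exactly when local generators of $\omega_Z$ are regular along all divisors over $Z$.

Over a small open subset of $G$, a generator is
$$\sigma=\operatorname{Res}\frac{\eta\wedge dx_1\wedge\dots\wedge dx_r}{\ell_1\cdots\ell_c}.$$
Here $\eta$ generates $\omega_G$, the $x_i$ form a basis of $E$, and the $\ell_i$ form a basis of $L$.

Given $D$, use (3.1) to define
$$Z'=\{x'_1=\dots=x'_c=0\}\subseteq\mathbf E\times_GG'.$$
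This is a smooth affine variety with a birational morphism to $Z$. Changes of the bases multiply $\sigma$ by units. So on $Z'$ we have
$$\sigma=(\text{unit})\cdot\varpi^{A_G(D)-1-b}\,\eta'\wedge dx'_{c+1}\wedge\dots\wedge dx'_r, \tag{3.2}$$
where $\eta'$ locally generates $\omega_{G'}$. If $b\ge A_G(D)$, this form has a pole along $\varpi=0$, and $R$ is not pseudo-rational.

Conversely, assume all the inequalities hold, and let $v$ be the valuation of a prime divisor over $Z$. If $v$ is trivial on $K(G)$, the generic point of its centre lies over $G_0$. There $Z$ is smooth, so $\sigma$ is regular along $v$.

Otherwise, Abhyankar's inequality shows that the residue field of $v|_{K(G)}$ has transcendence degree $\dim G-1$. By Zariski's theorem [KM, Lemma 2.45], $v|_{K(G)}$ is a positive multiple of some $\operatorname{ord}_D$. Then $v$ is nonnegative on $\mathcal O(G')$ and on $V$, which together generate $\mathcal O(Z')$. So $v$ has a centre on the smooth variety $Z'$, where $\sigma$ is regular by (3.2). ∎

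We need the following known bound.

**Multiplicity bound.** *Let $\mathfrak a$ be an ideal sheaf on a smooth variety $T$. Let $P\subseteq T$ be a smooth $k$-dimensional subvariety through a closed point $u$. Suppose $\mathfrak a\mathcal O_{P,u}$ is primary to the maximal ideal, with multiplicity at most $\delta$. Then every prime divisor $D'$ over $T$ whose centre contains $u$ satisfies*
$$A_T(D')\ge k\,\delta^{-1/k}\operatorname{ord}_{D'}\mathfrak a.$$

In characteristic zero, the log canonical threshold does not increase on restriction to $P$ [L, §9.5], and on $P$ it is at least $k\delta^{-1/k}$ [dFEM]. In characteristic $p$, both statements hold for the F-pure threshold [TW, §4], which is a lower bound for the log canonical threshold [HW; TW, §3].

**Proof of Theorem A(3) and (4).** We may assume $c\ge1$. The ratio
$$n^{-k}\binom{n+k-1}{k}=\frac1{k!}\prod_{i=0}^{k-1}\Big(1+\frac in\Big)$$
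is nonincreasing in $n$. At $n=t$ it equals $\binom{2k}{k}t^{-k}<(4/t)^k$. So the first inequality in (3) implies the second.

Since $\binom{n+k-1}{k}\ge\binom{2k}{k}\ge2^k$, the second inequality forces $2c<k$, and hence $c\le k-2$. Thus in both (3) and (4), $Z$ is normal by Lemma 2, and
$$\lambda:=k\,\delta^{-1/k}>c.$$

Let $T=G\times(L\smallsetminus0)$. Let $\mathfrak a$ be the ideal of the zero scheme of the section $(U,\ell)\mapsto\ell(U)$ of the pullback of $E$. Apply the multiplicity bound to the subvarieties $P\times\{\ell\}$ supplied by Lemma 1. It gives
$$A_T(D')\ge\lambda\operatorname{ord}_{D'}\mathfrak a\quad\text{for every prime divisor }D'\text{ over }T. \tag{3.3}$$

Now take $D$ over $G$, with the notation of (3.1). If $e=0$, then $b=0<A_G(D)$. If $e>0$, consider the birational morphism
$$G'\times\mathbb A^{c-1}\times\mathbb G_m\to T,\qquad \ell=\sum_{i=1}^c\varpi^{e-e_i}u_i\ell'_i,$$
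where $u_c$ is the coordinate on $\mathbb G_m$. The section becomes $\varpi^e\sum u_ix'_i$. The Jacobian determinant in the variables $u_i$ is a unit times $\varpi^{ce-b}$. So the divisor $D'=\{\varpi=0\}$ satisfies
$$\operatorname{ord}_{D'}\mathfrak a=e,\qquad A_T(D')=A_G(D)+ce-b.$$
By (3.3), $A_G(D)-b\ge(\lambda-c)e>0$. Proposition 4 completes the proof. ∎

## 4. Sharpness

Let $t=m$ and let $M=(x_{i+j})_{0\le i<m,\ 0\le j<n}$ be the Hankel matrix. Take $L=\langle x_0,\dots,x_{c-1}\rangle$. For square matrices, these sections are studied in [CMRS].

**Part (3).** Assume $c\le m-3$ and $2cn\ge m(m-1)$. Then $Z$ and $R$ are normal.

Identify $Y,W,V$ with the polynomials in $u$ of degree less than $m$, $n$ and $n+k$ respectively, so that $x_i=u^i$. Use the chart of $G=\mathbb P^k$ given by $f=1+a_1u+\dots+a_ku^k$, and write $f^{-1}=\sum h_iu^i$.

Multiplication by $f^{-1}$ on $V=K[u]/(u^{n+k})$ identifies $E=V/fW$ with $V/W$. In this trivialization,
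$$\varphi=(h_{n+i-j})_{0\le i<k,\ 0\le j<c}.$$
Give $a_i$ weight $i$. Then $h_i$ has weight $i$, so every maximal minor of $\varphi$ has weight at least $cn$. The exceptional divisor $D$ of the weighted blow-up satisfies
$$A_G(D)=1+\dots+k=\binom m2\le cn\le\operatorname{ord}_D\mathfrak b.$$
By Proposition 4, $R$ is not pseudo-rational.

**Part (2).** Take $n=m\ge3$ and $c=m-2$. Modulo $L$, the first row and column lie in $(x_{m-2},x_{m-1})$, and their common entry is zero. So $\det M\in(x_{m-2},x_{m-1})^2$, and $R$ is singular in codimension one.

**Part (4).** Take instead a generic matrix, with any $t\geq 2$, and kill the first $t-1$ entries of its first row. The leading $t\times t$ minor becomes a product of nonzero forms of degrees $1$ and $t-1$. So $R$ is not a domain.

This completes the proof of Theorem A. ∎

## 5. F-rationality

Now $\operatorname{char}K=p>0$, $M$ is 1-generic and $R=S/I_m(M)$. Thus $k=m-1$, $G=\mathbb P^k$ and $Z=\mathbf E$. We use two standard facts about rings essentially of finite type over $K$.

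- F-rationality passes to localizations and polynomial extensions. A local ring is F-rational if its quotient by a nonzerodivisor is [HH1, §4; V].
- A positively graded Cohen–Macaulay domain is F-rational if it is F-injective, has negative $a$-invariant, and is F-rational away from the vertex [FW; HH2, §7].

### Reduction to F-injectivity

**Lemma 5.** *Let $(Q,\mathfrak m)$ be the local ring of a closed point on a smooth variety. Let $\Phi$ be an $a\times b$ matrix over $\mathfrak m$, with $a\le b$, whose linear part $\Phi_1$ is 1-generic. If $(\operatorname{gr}_{\mathfrak m}Q)/I_a(\Phi_1)$ is F-rational, then so is $B=Q/I_a(\Phi)$.*

*Proof.* Let $\mathcal Q$ be the extended Rees algebra $Q[z,\mathfrak mz^{-1}]$, localized at $(z,\mathfrak mz^{-1})$. It is regular. Put $\mathcal B=\mathcal Q/I_a(z^{-1}\Phi)$.

The ring $\mathcal B/z\mathcal B$ is the localization of $(\operatorname{gr}Q)/I_a(\Phi_1)$ at its vertex, so it has codimension $b-a+2$ in $\mathcal Q$. Hence $I_a(z^{-1}\Phi)$ has the expected height $b-a+1$. Therefore $\mathcal B$ is Cohen–Macaulay, $z$ is a nonzerodivisor on it, and $\mathcal B$ is F-rational.

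Localizing at the prime $(\mathfrak mz^{-1})$ shows that $B[z]_{\mathfrak mB[z]}$ is F-rational. This ring is faithfully flat over $B$, and parameter ideals of $B$ extend to parameter ideals in it. So parameter ideals of $B$ are tightly closed. ∎

We prove Theorem B by induction on $m$. For $m=1$, the ring $R$ is a polynomial ring. For $m\ge2$, remove unused variables so that $\mu$ is surjective.

At a closed point $x\neq0$ of $X$, the matrix $M(x)$ has rank $\rho$ with $0<\rho<m$. Choose bases in which $M(x)=\operatorname{diag}(\mathrm{Id}_\rho,0)$. Near $x$, the ideal $I_m(M)$ is generated by the maximal minors of the Schur complement of the upper left block. The linear part of that complement is the lower right $(m-\rho)\times(n-\rho)$ block of $M$.

This block is 1-generic and inherits hypothesis (a) or (b). By induction and Lemma 5, $R$ is F-rational away from the vertex.

The Eagon–Northcott resolution gives $a(R)=n-\dim V=-r$. Here $r>0$, since $\det E=\mathcal O(n)$ is nontrivial. It remains to prove that $R$ is F-injective.

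### Proof of Theorem B(a)

Put $\nu=n-m$. Since $R$ is Cohen–Macaulay, we must show that the Frobenius trace is surjective on
$$\omega_R=H^0(\mathbf E,\omega_{\mathbf E})=\bigoplus_{a\ge0}H^0\big(\mathbb P^k,(\operatorname{Sym}^aE)(\nu)\big).$$
This trace is the Cartier operator on top-degree forms on $\mathbf E$.

The symmetric and exterior power complexes of (2.1) give left resolutions of $\operatorname{Sym}^aE$ and $\bigwedge^aE$. In every characteristic, they have length at most $a$, and their $j$th terms are sums of copies of $\mathcal O(-j)$.

Since $H^j(\mathcal O(\nu-j))=0$ for $j\ge1$, the $R$-module $\omega_R$ is generated by its summand $H^0(\mathcal O(\nu))$. It suffices to show that this summand lies in the image of the trace.

Put $d=r(p-1)$, and let $x_1,\dots,x_r$ be a local basis of $E$. Taking the coefficient of $(x_1\cdots x_r)^{p-1}$ defines a map
$$\theta:\operatorname{Sym}^dE\to(\det E)^{p-1}.$$
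This monomial is the only one of degree $d$ whose exponents are all congruent to $-1$ modulo $p$. So on the summand $a=d$, the Cartier operator is the composite
$$H^0\big((\operatorname{Sym}^dE)(\nu)\big)\xrightarrow{\ \theta\ }H^0(\omega_{\mathbb P^k}(pn))\longrightarrow H^0(\omega_{\mathbb P^k}(n))=H^0(\mathcal O(\nu)).$$
The second map is the Frobenius trace of $\mathbb P^k$. It is surjective because $\mathbb P^k$ is Frobenius split.

The Koszul complex of $x_1^p,\dots,x_r^p$ extends $\theta$ to a resolution of $(\det E)^{p-1}$ with terms
$$\mathcal K_i=\textstyle\bigwedge^iF^*E\otimes\operatorname{Sym}^{d-pi}E.$$
So the first map is surjective provided $H^i(\mathcal K_i(\nu))=0$ for all $i\ge1$.

Tensor the resolution of $\operatorname{Sym}^{d-pi}E$ with the Frobenius pullback of the resolution of $\bigwedge^iE$. This resolves $\mathcal K_i(\nu)$ by sums of line bundles $\mathcal O(\nu-pj-l)$, placed in homological degree $j+l$, with $0\le j\le i$ and $l\ge0$. It therefore suffices to show that
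$$H^{i+j+l}\big(\mathbb P^k,\mathcal O(\nu-pj-l)\big)=0.$$
If this group were nonzero, then $i+j+l=k$ and $\nu-pj-l\le-k-1$. These conditions give $j\le\lfloor k/2\rfloor$ and
$$\nu\le(p-1)j-i-1\le(p-2)\lfloor k/2\rfloor-1,$$
contradicting (a). ∎

### Proof of Theorem B(b)

We pass to an initial ideal, following the strategy of Conca and Herzog [CH].

We may assume that $Y,W,V$ lie in a finitely generated field extension of $K$. Expand its elements at a smooth point of a model, and take lexicographically lowest exponents. This gives a valuation $v$ with residue field $K$, as in the theory of Okounkov bodies. Every finite-dimensional subspace then has a basis with distinct values.

Choose bases of $Y$ and $W$ with values $\alpha_1<\dots<\alpha_m$ and $\beta_1<\dots<\beta_n$. Choose a basis $(x_\gamma)$ of $V$ with $v(x_\gamma)=\gamma$. Then $M_{ij}$ is a nonzero multiple of $x_{\alpha_i+\beta_j}$ plus a combination of variables of larger value.

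Use the lexicographic order in which variables of smaller value are larger. In any submatrix, the largest variable that occurs appears only in the upper left entry. By induction on the size, the maximal minor with columns $j_1<\dots<j_m$ has the squarefree initial monomial
$$x_{\alpha_1+\beta_{j_1}}\cdots x_{\alpha_m+\beta_{j_m}}.$$
Let $J\subseteq\operatorname{in}(I_m(M))$ be the ideal generated by these monomials.

We claim that $\operatorname{ht}J\ge n-m+1$. Let $\Gamma$ be a set of at most $n-m$ variables. Walk through the matrix from $(1,1)$ as follows:

- If $x_{\alpha_i+\beta_j}\in\Gamma$, move from $(i,j)$ to $(i,j+1)$.
- Otherwise, select this variable and move to $(i+1,j+1)$.

Values strictly increase along the walk, so the first move occurs at most $n-m$ times. The walk therefore selects $m$ variables before leaving the matrix. Their product is a generator of $J$ outside $(\Gamma)$. This proves the claim.

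For the generic matrix $\xi$, the ideal $J_0$ of diagonal monomials is an initial ideal of $I_m(\xi)$. Both ideals are perfect of height $n-m+1$ [HT]. Under linear substitutions they specialize to $J$ and $I_m(M)$ respectively, without loss of height. Hence their graded free resolutions specialize [BV, Theorem 3.5].

It follows that $S/J$ is Cohen–Macaulay and has the same Hilbert series as $R$. Thus $J=\operatorname{in}(I_m(M))$. Since $J$ is squarefree, $S/J$ is F-pure. A quotient with a Cohen–Macaulay, F-injective initial degeneration is F-injective [CH]. So $R$ is F-injective. ∎

### Proof of Corollary C

Near a point $\mathcal L$, the scheme $W_d$ is defined by the maximal minors of an $h^0(\mathcal L)\times h^1(\mathcal L)$ matrix vanishing at $\mathcal L$. Its linear part is the multiplication map
$$H^0(\mathcal L)\otimes H^0(\omega_C\otimes\mathcal L^{-1})\to H^0(\omega_C)$$
[K]. Since $d<g$, we have $h^0(\mathcal L)\le h^1(\mathcal L)$. Apply Theorem B(b) and Lemma 5. ∎
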